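\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\two}{\underline{2}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\AKH}{\mathcal{AKH}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\AKh}{\mathit{AKh}}

\title{A short proof of localization in Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

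\begin{abstract}
Stoffregen and Zhang showed that the even and odd Khovanov spectra of a periodic link are equivariant, and that their geometric fixed points are the annular Khovanov spectra of the quotient. We give a short proof. Its main tool is a closed formula for the box maps in the Lawson--Lipshitz--Sarkar realization.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Khovanov homology $\Kh$ \cite{Kh} has an odd variant $\Kh_o$, due to Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}. Both have versions for links in a thickened annulus, written $\AKh$ and $\AKh_o$ \cite{APS,GW}. The annular theories arise naturally from symmetry. A link $\tilde L\subset S^3$ is \emph{$p$-periodic} if it is preserved by a rotation of order $p$ whose axis it avoids. Its quotient $L$ is then an annular link.

\begin{thm}[Stoffregen--Zhang \cite{SZ}]\label{thm:rank}
Let $p$ be prime, and let $\tilde L$ be a $p^n$-periodic link with quotient $L$. Then
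\[
\dim\Kh(\tilde L;\FF_p)\ge\dim\AKh(L;\FF_p),\qquad
\dim\Kh_o(\tilde L;\FF_p)\ge\dim\AKh_o(L;\FF_p).
\]
\end{thm}

Behind this lies the Smith inequality \cite{Bredon}: for a finite $p$-group $G$ and a finite pointed $G$-CW complex $Y$,
\begin{equation}\label{eq:smith}
\dim\tilde H^*(Y;\FF_p)\ge\dim\tilde H^*(Y^G;\FF_p).
\end{equation}
Analogues for symplectic Khovanov homology are due to Seidel--Smith \cite{SS} for period $2$ and to Bao--Lawson--Mak \cite{BLM} for odd prime periods. Zhang \cite{Zhang} proved one for annular Khovanov homology in period $2$. Stoffregen and Zhang apply \eqref{eq:smith} itself, to a space whose cohomology is Khovanov homology. We give a simpler proof of their theorem about that space.

\subsection{Results}

Let $K=\{\pm1\}$, with sign representation $\tilde\RR$. The constructions of Lipshitz--Sarkar, Lawson--Lipshitz--Sarkar and Sarkar--Scaduto--Stoffregen \cite{LS,LLS,SSS} attach a $K$-spectrum $\X^j(L;V)$ to an oriented link $L$, a quantum grading $j$ and a representation $V$ of $K$. For annular links there are also spectra $\AKH^{j,k}(L;V)$, where $k$ is the annular grading. We recall the definitions in Section~\ref{sec:real}. The usual Khovanov spectra are $\X_n^j(L)=\Sigma^{-n}\X^j(L;\tilde\RR^n)$, and likewise $\AKH_n^{j,k}(L)$. Their cohomology is the even theory for $n$ even and the odd theory for $n$ odd.

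\begin{thm}\label{thm:main}
Let $p>1$ be an integer, $G=\ZZ_p$, and $\tilde L$ a $p$-periodic link with quotient $L$. Let $V$ be a finite-dimensional orthogonal representation of $K\times G$, with $V=0$ if $p$ is even.
\begin{enumerate}
\item The spectra $\X^j(\tilde L;V)$ and $\AKH^{j,k}(\tilde L;V)$ lift to $K\times G$-spectra, each a desuspension of a finite $K\times G$-CW complex by a representation.
\item Their $K\times G$-equivariant stable homotopy types are invariants of the periodic link.
\item Their geometric fixed points are, as $K$-spectra,
\begin{align*}
\Phi^G\X^j(\tilde L;V)&\simeq\bigvee_{pa-(p-1)b=j}\AKH^{a,b}(L;V^G),\\
\Phi^G\AKH^{pj-(p-1)k,\,k}(\tilde L;V)&\simeq\AKH^{j,k}(L;V^G).
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Use Theorem~\ref{thm:main} with period $p^n$, apply \eqref{eq:smith} to the complexes in (1), and sum over $j$. The choice $V=0$ gives the first inequality, and $V=\tilde\RR$ gives the second for odd $p$. For $p=2$ the two inequalities are the same.
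\end{proof}

Taking $V=\tilde\RR^n$ with trivial $G$-action gives all the assertions about $\X_n$ and $\AKH_n$ in the main theorem of \cite{SZ} (Theorem~1.3 there). That theorem has one more clause. For odd $p$ and any $V$, with $n=\dim V^G$, it asks for an invariant $K\times G$-spectrum that is $K$-equivalent to $\Sigma^{V-V^G}\X^j_n(\tilde L)$ and has the same geometric $G$-fixed points as $\X^j_n(\tilde L)$. This suspension, with its diagonal action, is such a spectrum, and the same holds in the annular case.

The suspension is in general different from $\X^j(\tilde L;V)$, the realization used for that clause in \cite{SZ}. Let $p=3$, and let $K$ act on $V=\RR^2$ by $\pm1$ and $G$ by rotations. The two underlying spectra are then $\Sigma^2\X_0$ and $\Sigma^2\X_2$, which Rajapakse \cite{Raj} distinguishes for the $3$-periodic knot $T_{3,4}$. Theorem~\ref{thm:main} gives invariance and fixed points for both.

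Borodzik, Politarczyk and Silvero \cite{BPS} proved the even case by a second method, using equivariant flow categories. Musyt \cite{Musyt} also constructed an action in the even case. Paliga \cite{Pal} compared these approaches and identified the spectra of \cite{SZ} and \cite{BPS}. We do not use these results, and we do not compare our action with theirs.

\subsection{Techniques}

The outline is that of \cite{SZ}: act on the Khovanov--Burnside functor, realize the action, and compute the fixed points on the functor. Four steps become shorter.

First, we regard a Burnside functor as an ordinary category with unique factorization, like a higher-rank graph \cite{KP}. The group then acts strictly, as it does on the flow categories of \cite{BPS}, and the fixed-point functor is the fixed subcategory. No $2$-categorical coherence is needed.

Second, the coherent box maps of the realization are given by a formula, \eqref{eq:box}. It involves no choices, so every symmetry preserves it. This replaces the equivariant obstruction theory of \cite{SZ} and the equivariant neat embeddings of \cite{BPS}, together with the proofs that those choices do not matter. (A different choice-free realization, by spectra, appears in \cite[\S4]{LLS}. Ours is a finite complex whose fixed sets can be read off.)

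Third, one short computation identifies the ladybug matching on the fixed points for every $p$. The signs of the odd theory then follow from a cocycle identity in the quotient. This replaces the case-by-case study of $p\times p$ grids of configurations in \cite{SZ}.

Fourth, we prove invariance by cancellation, as in \cite{BN,LS,SZ}, but replace the six-crossing form of the third Reidemeister move in \cite{LS} by a four-crossing form. It needs only eight cancellations, which we list.

From the literature on Khovanov spectra we quote only Proposition~\ref{prop:kh} and Proposition~\ref{prop:real}. These define the objects in Theorem~\ref{thm:main} and involve no periodicity.

\section{Khovanov homologies and periodic links}

\subsection{The cube of resolutions}

For a finite set $I$, let $\two^I=\{0,1\}^I$, viewed as a category with one arrow $u\to v$ when $u\ge v$. Its faces of dimensions one and two are \emph{edges} and \emph{squares}.

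Let $D$ be an oriented link diagram in the annulus $\RR^2\setminus\{0\}$, with set of crossings $I$. Each $u\in\two^I$ gives a resolution $D_u$. A \emph{generator} at $u$ labels each circle of $D_u$ by $1$ or $X$. We write it as the product of the circles labelled $X$.

Along an edge $u>v$, surgery on an arc turns $D_v$ into $D_u$. Circles not involved in the surgery are \emph{passive}. The \emph{odd edge map} goes from the exterior algebra on the circles of $D_v$ to that on the circles of $D_u$. For a merge, it is the algebra map identifying the two circles. For a split of $c$ into $c_1,c_2$, it replaces $c$ by either $c_i$ and multiplies on the left by $c_1-c_2$. The order of $c_1,c_2$ is fixed by an arrow chosen at each crossing, called a \emph{crossing orientation}. The \emph{even edge map} is defined in the same way, with commuting variables of square zero and with $c_1+c_2$. The two maps have their nonzero matrix entries in the same places. These entries are $1$ in the even case and $\pm1$ in the odd case, where we must choose a sign for each basis monomial.

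\subsection{Annular filtrations}

A circle is \emph{nontrivial} if it encloses $0$. Give a circle weight $1$ if it is labelled $1$ and weight $-1$ if it is labelled $X$. If $D$ has $n_+$ positive and $n_-$ negative crossings, a generator at $u$ has gradings
\[
k=\text{weight of the nontrivial circles},\qquad
j=k+|u|+n_+-2n_-+\text{weight of the trivial circles}.
\]
Edge maps preserve $j$ and do not increase $k$. The \emph{annular edge map} is the part that preserves $k$. The table below lists its nonzero values in the odd theory, up to one overall sign in each row. The letters $\tau$ and $\nu$ stand for trivial and nontrivial circles. Passive circles multiply everything on the right. The last column is used in Lemma~\ref{lem:edges}.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
 &\text{surgery}&\text{annular edge map}&\omega\\ \hline
1&\tau,\tau'\to\tau''&1\mapsto1;\quad \tau,\tau'\mapsto\tau''&1\\
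2&\nu,\tau\to\nu'&1\mapsto1;\quad \nu\mapsto\nu'&1\\
3&\nu,\nu'\to\tau&\nu,\nu'\mapsto\tau&\prod_{i<p}(\tau_i-\tau_{i+1})\\
4&\tau''\to\tau,\tau'&1\mapsto\tau-\tau';\quad \tau''\mapsto\tau\tau'&\prod_{i\le p}(\tau_i-\tau'_i)\\
5&\nu'\to\tau,\nu&1\mapsto\tau;\quad \nu'\mapsto\tau\nu&\prod_{i\le p}(\tau_i-\nu)\\
6&\tau\to\nu,\nu'&1\mapsto\nu-\nu'&\nu-\nu'
\end{array}
\end{equation}

\subsection{Periodic links}

A $p$-periodic link has a diagram $\tilde D$ that is the preimage of a diagram $D$ of the quotient under the $p$-fold cover of the annulus. Two such diagrams of one periodic link are related by lifts of isotopies and Reidemeister moves in the annulus \cite{Pol}.

The $G$-invariant resolutions of $\tilde D$ are the preimages of resolutions of $D$. A nontrivial circle $\nu$ lifts to a single circle, also written $\nu$. A trivial circle $\tau$ lifts to $p$ circles $\tau_1,\dots,\tau_p$, numbered cyclically. The substitution $\tau\mapsto\tilde\tau=\tau_1\cdots\tau_p$ therefore identifies the generators of $D$ with the invariant generators of $\tilde D$. It preserves $k$ and multiplies $j-k$ by $p$, so it changes gradings by
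\begin{equation}\label{eq:gradings}
(j,k)\longmapsto(pj-(p-1)k,\;k).
\end{equation}
For odd $p$ it is also a well-defined map of exterior algebras, since $\tilde\tau$ has odd degree and a $p$-cycle is an even permutation. The next calculation is the same as in \cite[\S6.3]{SZ}.

\begin{lem}\label{lem:edges}
Compose the $p$ edge maps of $\tilde D$ that lie above an edge $e$ of the cube of $D$, and keep only the matrix entries between invariant generators. In the even theory, the result is the annular edge map of $e$. In the odd theory with $p$ odd, it is the annular edge map of $e$ up to one overall sign.
\end{lem}

\begin{proof}
Rows 1 and 2 of \eqref{eq:table} lift to $p$ merges, and rows 4 and 5 to $p$ splits. Row 3 lifts to a merge followed by $p-1$ splits, and row 6 to $p-1$ merges followed by a split. So the odd composite is $x\mapsto\pm\omega\bar x$, where $\bar x$ is obtained by replacing each circle by an outgoing circle on the same component of the cobordism.

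The composite kills a monomial with two factors on one component. This disposes of the lifts of $\tau\tau'$ in row 1, of $\nu\nu'$ in row 3, and of the multiples of $\tau$ in rows 2 and 6. The other values in rows 1 and 2 are immediate. In rows 3--6 the invariant monomials of $\omega$ sum to $0$, $\tilde\tau-\tilde\tau'$, $\tilde\tau$ and $\nu-\nu'$. Finally, $\omega\tau_p=\tilde\tau$ in row 3, $\omega\tilde\tau'=\tilde\tau\tilde\tau'$ in row 4, and $\omega\nu=\tilde\tau\nu$ in row 5. For the even theory and any $p$, replace every minus sign by a plus sign.
\end{proof}

\section{Burnside functors}

\begin{defn}
A \emph{Burnside cube} on $I$ is a finite category $\cC$ with a functor to $\two^I$ such that, whenever $u\ge v\ge w$, each arrow over $u\to w$ factors uniquely as an arrow over $u\to v$ followed by an arrow over $v\to w$. A \emph{sign} on $\cC$ is a multiplicative function $\sigma$ from its arrows to $K$.
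\end{defn}

This is another way to record a functor from $\two^I$ to the (signed) Burnside category \cite{HKK,LLS,SSS}. The functor sends $u$ to the set of objects over $u$, and $u\to v$ to the correspondence formed by the arrows over it.

An arrow $a$ over $u\to w$ passes through one object over each vertex between $u$ and $w$. It also has one factor $a_e$ over each edge $e$ between them, and it is determined by its factors along any path of edges from $u$ to $w$. In particular, a square gives a bijection between the composable pairs of edge arrows along its two sides. Any two paths from $u$ to $w$ differ by moves across squares. Hence a bijection of objects and edge arrows that respects sources, targets and these square bijections extends uniquely to an isomorphism of Burnside cubes.

A square in the cube of a diagram is a \emph{ladybug} if its two surgery arcs have their ends on one circle $Z$ of the bottom resolution, in alternating order. Equivalently, both sides of the square consist of a split followed by a merge. Walk along either arc to one of its ends and turn right onto $Z$. We call a point just past the turn a \emph{right point}.

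\begin{prop}[{\cite[\S5]{LS}, \cite{LLS}, \cite{ORS}, \cite[\S5]{SSS}}]\label{prop:kh}
There is a Burnside cube $\cK(D)$ whose objects are the generators of $D$, with one arrow $x\to x'$ over an edge whenever $x$ occurs in the image of $x'$ under the edge map. It has the following properties.
\begin{enumerate}
\item Over a square that is not a ladybug, there is at most one arrow between two given objects.
\item Over a ladybug, there are two such arrows or none. Each labels $Z$ by $1$ in the bottom resolution, and gives the circle through a right point the same label in both middle resolutions. This label distinguishes the two arrows.
\item For an arrow over a square, the product of the odd matrix entries of its four edge factors depends only on the square. The resulting $K$-valued $2$-cochain $\Omega$ on the cube is a cocycle.
\end{enumerate}
\end{prop}

Here (2) is the right ladybug matching, and $\Omega$ is the corresponding obstruction cocycle of \cite{ORS}. Every square has an arrow over it, so (3) determines $\Omega$. An \emph{edge assignment} is a $1$-cochain $\epsilon$ with $\delta\epsilon=\Omega$. It defines a sign on $\cK(D)$, whose value on an arrow over $e$ is $\epsilon(e)$ times the odd matrix entry.

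The grading $k$ is monotone along arrows. So the arrows preserving $k$ form a Burnside cube $\cA(D)\subset\cK(D)$. The two cubes split by gradings into pieces $\cK^j(D)$ and $\cA^{j,k}(D)$.

\section{Realizations of Burnside functors}\label{sec:real}

\subsection{Box systems}

Let $\cC$ be a Burnside cube on $I$ with sign $\sigma$, and let $B=[-1,1]^E$ for a finite set $E$. A \emph{box embedding} $B\to B$ is a product of increasing affine maps of $[-1,1]$ into itself.

\begin{defn}
A \emph{box system} assigns to each chain $\bu=(u_0>\dots>u_m)$ in $\two^I$ with $m\ge1$, and each arrow $a$ over $u_0\to u_m$, box embeddings $\beta_a(\bu;t)$ depending continuously on $t\in[0,1]^{m-1}$. They must satisfy three conditions.
\begin{itemize}
\item[(B1)] For fixed $\bu$ and $t$, distinct arrows with the same source have images with disjoint interiors.
\item[(B2)] Setting $t_i=1$ has the effect of deleting $u_i$ and $t_i$.
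\item[(B3)] If $t_i=0$, and $a$ factors at $u_i$ as $a'$ followed by $a''$, then
\[
\beta_a(\bu;t)=\beta_{a'}(u_0,\dots,u_i;t_1,\dots,t_{i-1})\circ\beta_{a''}(u_i,\dots,u_m;t_{i+1},\dots,t_{m-1}).
\]
\end{itemize}
\end{defn}

Let $V$ be a representation of $K$. Let $F(u)$ be a wedge of copies of $(B/\partial B)\wedge S^V$, one for each object $x$ over $u$. Define $F(\bu;t)\colon F(u_0)\to F(u_m)$ by
\[
\bigl(x,\ \beta_a(\bu;t)(z),\ y\bigr)\longmapsto\bigl(x',\ z,\ \sigma(a)y\bigr)\qquad\text{for }a\colon x\to x',
\]
sending all other points to the basepoint. This is a spatial refinement in the sense of \cite{LLS,SSS}.

Let $P$ be the poset $\{0<1>*\}$, and extend $F$ to $P^I$ by one-point spaces. The \emph{realization} $\|\cC\|_V$ is the homotopy colimit of $F$ \cite{Vogt}. It is the wedge of the spaces $[0,1]^m_+\wedge F(u_0)$, over all chains $u_0>\dots>u_m$ in $P^I$ with $m\ge0$, modulo two relations:
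\begin{itemize}
\item if $t_i=1$, delete $u_i$ and $t_i$;
\item if $t_i=0$, apply $F(u_0,\dots,u_i;t_1,\dots,t_{i-1})$ and delete $u_0,\dots,u_{i-1}$ and $t_1,\dots,t_i$.
\end{itemize}
Thus $\|\cC\|_V$ is built by attaching discs $[0,1]^m\times B\times D(V)$ in order of increasing $m$. Each point other than the basepoint has a unique \emph{normal form} $(\bu,t,x,z,y)$ with $t\in(0,1)^m$, $z\in\operatorname{int}B$ and $y\in V$. The group $K$ acts through $y$.

\begin{prop}[{\cite[\S\S5--6]{LLS}, \cite[\S4]{SSS}}]\label{prop:real}
Up to equivalence, the $K$-spectrum $\Sigma^{-|E|}\Sigma^\infty\|\cC\|_V$ does not depend on the box system. Up to a shift, its homology is computed by the \emph{total complex} of $\cC$. This is the free abelian group on the objects, in which an edge arrow $a\colon x\to x'$ contributes $\det(\sigma(a)|_V)\,x'$ to $\partial x$, times the usual edge sign that makes squares anticommute.
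\end{prop}

The comparison of two box systems in these references is itself a box system, on a cube of one more dimension, so it serves for all $V$ at once. By definition,
\[
\X^j(L;V)=\Sigma^{-|E|-n_-}\Sigma^\infty\|\cK^j(D)\|_V,\qquad
\AKH^{j,k}(L;V)=\Sigma^{-|E|-n_-}\Sigma^\infty\|\cA^{j,k}(D)\|_V .
\]

\subsection{The canonical box system}

Take $E$ to be the set of all edge arrows of $\cC$. The coordinate $z_f$ will record whether an arrow passes through $f$. Call two distinct edge arrows \emph{siblings} if they have the same source and lie over the same edge.

Fix $\bu$ and $t$. For an edge $e$ between $u_0$ and $u_m$, let $h_e$ be the product of those $t_i$ for which $e$ lies neither between $u_0$ and $u_i$ nor between $u_i$ and $u_m$. Set
\begin{equation}\label{eq:box}
\beta_a(\bu;t)(z)_f=
\begin{cases}
(1-h_e/2)\,z_f+h_e/2&\text{if $f=a_e$ for some $e$},\\
(1-h_e/2)\,z_f-h_e/2&\text{if $f$ is a sibling of $a_e$ for some $e$},\\
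z_f&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}
Formula \eqref{eq:box} defines a box system.
\end{lem}

\begin{proof}
Condition (B2) is clear. If $t_i=0$, then $h_e=0$ unless $e$ lies between $u_0$ and $u_i$ or between $u_i$ and $u_m$. In those two cases $h_e$ and $a_e$ are the same as for the corresponding half of the chain. The two halves move disjoint sets of coordinates, so (B3) holds.

For (B1), refine $\bu$ to a path of edges. Every edge $e$ of this path has $h_e=1$. Let $a\ne b$ have the same source, and let $e$ be the first edge of the path with $a_e\ne b_e$. Then $a_e$ and $b_e$ are siblings. The coordinate indexed by $a_e$ lies in $[0,1]$ on the box of $a$ and in $[-1,0]$ on the box of $b$.
\end{proof}

\subsection{Subquotients and faces}

A set $S$ of objects is \emph{convex} if $x\to x'\to x''$ with $x,x''\in S$ implies $x'\in S$. The full subcategory on $S$ is then a Burnside cube, and we realize it with the restricted box system. A subset $S'\subset S$ is \emph{closed} in $S$ if no arrow goes from $S'$ to $S\setminus S'$. In that case $\|S'\|_V$ is a union of discs of $\|S\|_V$, and there is a cofibration sequence
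\begin{equation}\label{eq:cofib}
\|S'\|_V\to\|S\|_V\to\|S\setminus S'\|_V .
\end{equation}

\begin{lem}\label{lem:face}
Let $I=J_0\sqcup J_1\sqcup I'$, and suppose every object of $\cC$ lies over the face where the coordinates in $J_0$ are $0$ and those in $J_1$ are $1$. Let $\cC'$ be the same category and box system, regarded as a cube on $I'$. There is a natural homeomorphism $\|\cC\|_V\cong\Sigma^{\RR^{J_1}}\|\cC'\|_V$.
\end{lem}

\begin{proof}
The coordinates in $J_0$ stay $0$ along any chain that contributes, so we may discard them. Sending $1,0,*$ to $0,-1,1$ maps each $u\in P^I$ to the barycenter $b(u)$ of a face of $[-1,1]^I$. Chains correspond to simplices of the barycentric subdivision. With the convention $t_0=0$, put
\[
\rho(\bu;t)=\sum_{i=0}^m(1-t_i)\,t_{i+1}\cdots t_m\;b(u_i).
\]
The coefficients map $(0,1)^m$ bijectively onto the open simplex. So normal forms correspond bijectively to tuples $(x,\rho,z,y)$, where $\rho$ lies in the open face with barycenter $b(u)$ and $u$ is the vertex under $x$.

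Define a map $\|\cC\|_V\to([-1,1]^{J_1}/\partial)\wedge\|\cC'\|_V$ as follows. Its first component is the $J_1$-part of $\rho$. Its second projects the chain to $P^{I'}$, merges repeated vertices, and multiplies their parameters. This respects the relation for $t_i=1$. Suppose $t_i=0$. If some $J_1$-coordinate of $u_i$ is not $1$, both related points go to the basepoint. Otherwise $u_0,\dots,u_i$ have distinct projections, and the relation projects to the same relation for $\cC'$.

The map is therefore well defined and continuous. On normal forms it is $(x,\rho,z,y)\mapsto(\rho|_{J_1},(x,\rho|_{I'},z,y))$. So it is a continuous bijection of compact Hausdorff spaces.
\end{proof}

\section{Group actions and realization}\label{sec:actions}

Let a finite group $G$ act on $I$, and on $\cC$ by automorphisms that cover this action and preserve $\sigma$. Let $V$ be a representation of $K\times G$. The group $G$ permutes the edge arrows, so it acts on $B$, and \eqref{eq:box} gives $g\circ\beta_a(\bu;t)=\beta_{ga}(g\bu;t)\circ g$. Hence, for each invariant convex set $S$, the group $K\times G$ acts on $\|S\|_V$ by
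\[
(\kappa,g)\cdot(\bu,t,x,z,y)=(g\bu,t,gx,gz,\kappa gy).
\]
It permutes the discs, and the stabilizer of a disc acts on it linearly. So $\|S\|_V$ has the homotopy type of a finite $K\times G$-CW complex. The sequence \eqref{eq:cofib} is an equivariant cofibration sequence when $S'$ is invariant. Lemma~\ref{lem:face} is equivariant when the face is invariant.

Call two signs \emph{equivalent} if their ratio on each arrow $x\to x'$ is $\alpha(x)\alpha(x')$, for an invariant function $\alpha$ from objects to $K$. The map $y\mapsto\alpha(x)y$ is then an equivariant homeomorphism between the two realizations.

For $H\le G$, let $S^H$ be the category of $H$-fixed objects and arrows of $S$. By uniqueness of factorization, it is a Burnside cube on $I/H$.

\begin{prop}\label{prop:fixed}
For $K'\le K$ and $H\le G$, the fixed set of $K'\times H$ in $\|S\|_V$ is $\|S^H\|_{V^{K'\times H}}$, formed with a box system on $B^H=[-1,1]^{E/H}$.
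\end{prop}

\begin{proof}
A normal form is fixed exactly when $x$, $z$, $y$ and every $u_i$ are fixed. It remains to see how $F(\bu;t)$ acts on such points. Suppose $z$ lies in the interior of the box of an arrow $a$ with source $x$. Then it lies in the interior of the box of $ha$ for all $h\in H$, so $a$ is fixed, by (B1). Conversely, if $a$ is fixed then $\beta_a(\bu;t)$ is an $H$-equivariant embedding. It therefore restricts to a box embedding of $B^H$, and sends no other point into $B^H$. These restrictions inherit (B1)--(B3), and they define the restriction of $F(\bu;t)$ to the fixed sets.
\end{proof}

\begin{cor}\label{cor:acyclic}
Suppose that $|G|$ is odd or $V=0$. Suppose also that for every $H\le G$ the total complex of $S^H$ is acyclic, both with and without the sign $\sigma$. Then $\Sigma\|S\|_V$ is equivariantly contractible.
\end{cor}

\begin{proof}
If $|G|$ is odd, every subgroup of $K\times G$ is a product. If $V=0$, then $K$ acts trivially. In both cases Propositions~\ref{prop:fixed} and~\ref{prop:real} show that all fixed sets are acyclic. Their suspensions are contractible, and the equivariant Whitehead theorem \cite{May} applies.
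\end{proof}

\section{Applications to Khovanov spectra and Khovanov homology}

\subsection{Equivariant Khovanov--Burnside functors}

Return to $G=\ZZ_p$ and a periodic diagram $\tilde D$. Rotation preserves generators, edge arrows and right points. So $G$ acts on $\cK(\tilde D)$ and $\cA(\tilde D)$, preserving the gradings. For even $p$ we have $V=0$, so signs play no role and we take $\sigma=1$.

\begin{lem}\label{lem:signs}
For odd $p$, the crossing orientations, basis monomials and edge assignment of $\tilde D$ can be chosen $G$-invariantly. Any two invariant edge assignments differ by the coboundary of an invariant $0$-cochain, and all invariant choices give equivalent signs.
\end{lem}

\begin{proof}
Lift the crossing orientations from $D$. An element of odd order cannot send a monomial to its negative, so basis monomials can be chosen orbit by orbit. Now $\Omega$ is invariant. If $\delta\epsilon=\Omega$, then $\prod_{g\in G}g^*\epsilon$ is invariant and has coboundary $\Omega^p=\Omega$.

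Two invariant edge assignments differ by $\delta\alpha$ for a unique $0$-cochain with $\alpha(0,\dots,0)=1$. By uniqueness, $\alpha$ is invariant. An invariant change of basis monomials also gives an equivalent sign. Reversing an orbit of crossing orientations multiplies the edge maps by an invariant $1$-cochain $\eta$, and $\Omega$ by $\delta\eta$. The edge assignment $\eta\epsilon$ then gives the same sign as before.
\end{proof}

Let $I_-$ be the $G$-set of negative crossings of $\tilde D$. Using the canonical box system, define
\begin{equation}\label{eq:def}
\X^j(\tilde D;V)=\Sigma^{-(\RR^E\oplus\RR^{I_-})}\Sigma^\infty\|\cK^j(\tilde D)\|_V,
\end{equation}
and define $\AKH^{j,k}(\tilde D;V)$ in the same way from $\cA^{j,k}(\tilde D)$. By Lemma~\ref{lem:signs}, these $K\times G$-spectra depend only on $\tilde D$ and $V$, up to isomorphism.

\subsection{Fixed-point functors}

\begin{prop}\label{prop:fixedcube}
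For every $p>1$, lifting generators gives an isomorphism $\cA(D)\cong\cK(\tilde D)^G=\cA(\tilde D)^G$.
\end{prop}

\begin{proof}
Entries of composites of even edge maps count arrows. So, by Lemma~\ref{lem:edges}, two invariant generators are joined over a lifted edge by one arrow if they are joined in $\cA(D)$, and by none otherwise. Such an arrow is fixed, being unique. Thus $\cK(\tilde D)^G$ and $\cA(D)$ have the same objects and edge arrows. In particular, all fixed arrows preserve $k$.

It remains to compare the square bijections. By Proposition~\ref{prop:kh}, they can differ only over a ladybug of $D$. If its circle $Z$ is nontrivial, rows 5 and 2 of \eqref{eq:table} show that there is no composable pair to compare. So suppose $Z$ is trivial. Let $b$ be the arc inside the disc it bounds, $a$ the other arc, and $z$ a right point at an end of $b$.

Upstairs there are $p$ copies of $Z$ with its chord $b$, and the lifts of $a$ join them into cycles. Consider one cycle $Z_1,\dots,Z_m$, with chords $b_i$, and with $a_i$ running from $Z_i$ to $Z_{i+1}$ (indices modulo $m$). Let $\tilde z\in Z_1$ be the lift of $z$. Take a fixed arrow over the lifted square. It labels every $Z_i$ by $1$. For a set $T$ of arcs, let $\lambda(T)$ be the label it gives to the circle through $\tilde z$ after surgery on $T$. Surgeries on other cycles do not affect $\lambda$. We have
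\[
\lambda(b_1,\dots,b_m)=\lambda(b_1)=\lambda(b_1,a_1,\dots,a_{m-1})=\lambda(a_1,\dots,a_m).
\]
The first equality holds because $b_2,\dots,b_m$ do not meet $Z_1$. The second holds because $a_1,\dots,a_{m-1}$ only merge in circles labelled $1$. For the third, surgery on $a_1,\dots,a_{m-1}$ produces a single circle, on which $b_1$ and $a_m$ form a ladybug with right point $\tilde z$; now use Proposition~\ref{prop:kh}(2). The equality of the outer terms is the ladybug rule for $D$.
\end{proof}

\begin{prop}\label{prop:fixedsign}
For odd $p$, the sign that $\cA(D)$ inherits from $\cK(\tilde D)$ comes from an edge assignment of $D$.
\end{prop}

\begin{proof}
Use lifted monomials as the basis monomials of invariant generators. By Lemma~\ref{lem:edges}, there is a unique $1$-cochain $\epsilon$ on the cube of $D$ such that the inherited sign of each arrow over an edge $e$ is $\epsilon(e)$ times its odd matrix entry. We must show that the cocycle $\theta=\Omega\cdot\delta\epsilon$ is identically $1$. We do so for all annular diagrams at once.

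A square determines a two-crossing diagram: resolve the other crossings, and delete the circles that meet neither of the two. The value of $\theta$ on the square depends only on this diagram and its crossing orientations. Indeed, $\delta\epsilon$ is independent of the invariant edge assignment upstairs, by Lemma~\ref{lem:signs}. Such an assignment restricts to one for the cover of the two-crossing diagram, and the deleted circles affect neither $\Omega$ nor Lemma~\ref{lem:edges}.

Call a square \emph{exceptional} if the top and bottom resolutions of its two-crossing diagram contain no trivial circle.

\smallskip
\emph{Step 1: squares that are not exceptional.} If $\cA(D)$ has an arrow over the square, then its inherited sign can be computed along either side, so $\theta=1$ by Proposition~\ref{prop:kh}(3). To find an arrow, follow one side of the square, and count the circles of the middle resolution that are involved in both surgeries.

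If there are none, an arrow exists because each row of \eqref{eq:table} is nonzero. If there are two, the square is a ladybug on a trivial circle, and rows 4 and 1, or rows 6 and 3, give an arrow. Suppose there is exactly one. In each row of \eqref{eq:table} every circle occurs with both labels, except for the trivial circle in rows 2, 3, 5 and 6. So the labels on the shared circle can be matched unless it is trivial and the other four circles are nontrivial. That would make the square exceptional.

In the next two steps we present the square as a face of the cube of a three-crossing annular diagram whose other five faces have already been treated. This suffices because $\theta$ is a cocycle.

\smallskip
\emph{Step 2: exceptional ladybugs.} Here $Z$ is nontrivial. Let $a$ be the outer arc and $b$ the inner arc. Their ends cut $Z$ into four segments. Two of these lie on the nontrivial circle produced by surgery on $a$. They border the unbounded region and meet at an end of $b$. So one of them also lies on the nontrivial circle produced by surgery on $b$. Join that segment by a third arc $c$ to a new circle surrounding the whole diagram. In all four resolutions of $a$ and $b$, the arc $c$ joins the only two nontrivial circles, so surgery on $c$ leaves only trivial circles. Each of the other five faces has such a resolution at its top, and is covered by Step 1.

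\smallskip
\emph{Step 3: the other exceptional squares.} Each row of \eqref{eq:table} involves a trivial circle, so both middle resolutions contain one. Pick either crossing. Its two edges are both merges or both splits. Otherwise, counting circles, the square would be a ladybug or would consist of two circles joined by two arcs. The latter is not exceptional, since two such surgeries on nontrivial circles produce trivial circles.

Let $M$ be the smoothing of this crossing that gives fewer circles, and $M'$ the other. Replace the crossing by the pair of crossings obtained from $M'$ by a Reidemeister II move. The top and bottom resolutions of this pair are $M$. Its middle resolutions are $M'$ and $M\sqcup O$, where $O$ is a small trivial circle.

In the resulting cube, the two faces spanned by the new crossings are ladybugs. Two more faces split off or merge $O$, so they are not exceptional. The last two are the given diagram and the same diagram with the chosen crossing switched. The top and bottom resolutions of the switched diagram are the middle resolutions of the given one, so it is not exceptional either.
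\end{proof}

\begin{rmk}
Step 3 includes the following configuration: two concentric circles joined by an arc, together with a short arc outside them that straddles the outer end of the first. Its annular composite vanishes, and it appears to be missing from the list of such configurations in \cite[\S6.3]{SZ}.
\end{rmk}

\subsection{Well-definedness of the action}

\begin{prop}\label{prop:inv}
The equivariant stable homotopy types of $\X^j(\tilde D;V)$ and $\AKH^{j,k}(\tilde D;V)$ depend only on $V$ and the periodic link.
\end{prop}

\begin{proof}
We treat $\cK$; the argument respects gradings and applies verbatim to $\cA$. An isotopy of $D$ does not change the Burnside cube.

Let $s_i$ be the braid generator whose $0$-smoothing is the identity braid. It suffices to consider diagrams $D'$ and $D$ that differ in a disc $\Delta$ by the removal of a kink, or by one of the moves
\[
s_1s_1^{-1}\rightsquigarrow1,\qquad s_1s_2s_1s_2^{-1}\rightsquigarrow s_2s_1,
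\]
with any orientations. The first is the Reidemeister II move. Given that move, the second is the braid relation, so it yields every Reidemeister III move.

A \emph{state} is a resolution of $D'\cap\Delta$ with a label on its closed circle, if it has one. We write the label as a subscript. For a kink, the resolutions are $0$ and $1$. For a braid, name the crossings $a,b,c,d$ in order, and record a resolution by the word of crossings that receive the cup-cap smoothing. An edge map inside $\Delta$ then deletes the letter of the last crossing or inserts one of the other letters. It keeps the label of a passive circle. Arrange the states into blocks as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll}
\text{positive kink:}&(0_1,\,1),\ [0_X]\\
\text{negative kink:}&[1_1],\ (0,\,1_X)\\
s_1s_1^{-1}:&(ab_1,\,a),\ [\varnothing],\ (b,\,ab_X)\\
s_1s_2s_1s_2^{-1}:&(ac_1,\,abc),\ (acd_1,\,abcd),\ (abd_1,\,ab),\ (a,\,ac_X),\ [\varnothing,b,c,bc],\\
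&(bd_1,\,bcd),\ (cd,\,acd_X),\ (ad,\,abd_X),\ (d,\,bd_X)
\end{array}
\]
Two properties can be read off from these lists.
\begin{itemize}
\item[(i)] An edge map leads from a state only to states in the same block or an earlier one.
\item[(ii)] Each pair in parentheses merges a trivial circle labelled $1$, or splits off a trivial circle labelled $X$. So, whatever lies outside $\Delta$, the edge map matches the generators in its two states bijectively, with coefficients $\pm1$, and preserves $k$.
\end{itemize}

For an interval $Q$ of consecutive blocks, let $S(Q)$ be the set of generators of $\tilde D'$ whose states in all $p$ lifts of $\Delta$ belong to $Q$. It is invariant, and it is convex by (i). Let $Q'$ be obtained by removing a pair in parentheses from one end of $Q$, and put $R=S(Q)\setminus S(Q')$. By (i), one of $R$ and $S(Q')$ is closed in $S(Q)$.

We claim that the total complex of $R^H$ is acyclic for each $H\le G$, with or without signs. By Proposition~\ref{prop:fixedcube}, $R^H$ is a convex set in $\cA(\tilde D'/H)$, or in $\cK(\tilde D')$ when $H=1$. Each of its generators determines a block for each copy of $\Delta$ in $\tilde D'/H$. Filter by the sum of the positions of these blocks in the list. By (i), the associated graded complex has one summand for each choice of blocks. In every summand, some copy of $\Delta$ carries the removed pair. By (ii), the summand is the cone of an isomorphism. This proves the claim.

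By Corollary~\ref{cor:acyclic} and \eqref{eq:cofib}, the spaces $\|S(Q)\|_V$ and $\|S(Q')\|_V$ are equivariantly stably equivalent. Removing the pairs one at a time, we pass from $\cK(\tilde D')$ to the set $S_0$ given by the block in square brackets.

This set is a copy of $\cK(\tilde D)$ lying over an invariant face of the cube. For a kink it carries $p$ extra passive circles, which we write on the right of each monomial. Its sign comes from the restricted edge assignment, so Lemma~\ref{lem:signs} applies. Let $E'$ and $E$ be the sets of edge arrows of $\cK(\tilde D')$ and $\cK(\tilde D)$. Every sibling of an edge arrow of $S_0$ lies in $S_0$. So \eqref{eq:box} restricts to the canonical box system of $\cK(\tilde D)$ times the identity in the coordinates $E'\setminus E$. Lemma~\ref{lem:face} now gives
\[
\|S_0\|_V\cong\Sigma^{\RR^{E'\setminus E}\oplus\RR^{J_1}}\|\cK(\tilde D)\|_V .
\]
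Here $J_1$ is empty for the positive kink and is one free orbit for the other moves. In the order listed, the four moves change $(n_+,n_-)$ from $D$ to $D'$ by $(1,0)$, $(0,1)$, $(1,1)$ and $(1,1)$. So the suspension cancels against the change in \eqref{eq:def}, and the quantum gradings agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is \eqref{eq:def}, together with Section~\ref{sec:actions} and Proposition~\ref{prop:real}. Part (2) is Proposition~\ref{prop:inv}. For (3), recall that $\Phi^G\Sigma^{-W}\Sigma^\infty Y\simeq\Sigma^{-W^G}\Sigma^\infty Y^G$ for a representation $W$ \cite{May}. By Propositions~\ref{prop:fixed}, \ref{prop:fixedcube} and~\ref{prop:fixedsign}, the $G$-fixed sets of $\|\cK(\tilde D)\|_V$ and $\|\cA(\tilde D)\|_V$ are realizations $\|\cA(D)\|_{V^G}$, with boxes of dimension $|E/G|$. For $W=\RR^E\oplus\RR^{I_-}$ we have $\dim W^G=|E/G|+n_-(D)$, which is the shift defining $\AKH(L;V^G)$. The gradings are given by \eqref{eq:gradings}.
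\end{proof}

\begin{rmk}
For odd $p$, the proof is unchanged if one also lets act any finite $2$-group of isometries of $V$ that commutes with $K\times G$. So the theorem also holds for the involution of $\X_n$ that reflects a single coordinate of $\tilde\RR^n$, whose geometric fixed points are $\Sigma^{-1}\X_{n-1}$.
\end{rmk}

\subsection{Smith inequalities}

Applying \eqref{eq:smith} one grading at a time recovers the graded inequalities of \cite{SZ,BPS}.

\begin{cor}
Let $\tilde L$ have period $q=p^n>1$, with $p$ prime. With coefficients in $\FF_p$,
\[
\dim\Kh^j(\tilde L)\ge\sum_{qa-(q-1)b=j}\dim\AKh^{a,b}(L),\qquad
\dim\AKh^{qj-(q-1)k,\,k}(\tilde L)\ge\dim\AKh^{j,k}(L),
\]
and the same holds for the odd theories.
\end{cor}

\end{document}
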